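\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rd}{{\mathbb R_*^d}}
\newcommand{\Mp}{\mathcal M_+(\Rd)}
\newcommand{\Lip}{\mathrm{Lip}_0}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A short proof of asymptotic localization\\ in multicomponent coagulation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Ferreira, Lukkarinen, Nota and Vel\'azquez on the localization along a ray of mass conserving solutions to multicomponent coagulation equations. We measure the excess or deficit of one monomer type in a cluster, relative to the mean composition. The total excess equals the total deficit, and the two cancel in collisions. This gives a closed inequality for a single monotone function of time. The solution and its moment bounds are constructed in full. The argument also yields a logarithmic rate, and it removes the exceptional set of times from the known localization result for general weak solutions.
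\end{abstract}

\bigskip
\textbf{Keywords:} multicomponent coagulation; localization; monotone functional; moment estimates.

\tableofcontents

\section{Introduction}

\subsection{Motivation}

In this paper we study clusters built from $d$ types of monomers. A cluster is described by its composition $x\in\Rd=[0,\infty)^d\setminus\{0\}$, and its size is $|x|=x_1+\dots+x_d$. The distribution $f$ of clusters solves Smoluchowski's equation
\begin{equation}\label{eq:coag}
\partial_tf(x,t)=\frac12\int_{\{0<y<x\}}K(x-y,y)f(x-y,t)f(y,t)\,dy-f(x,t)\int_{\Rd}K(x,y)f(y,t)\,dy,
\end{equation}
where $y<x$ means $x-y\in\Rd$. Throughout, the kernel $K$ is continuous and symmetric on $\Rd\times\Rd$, and
\begin{equation}\label{eq:K}
c_1\frac{(|x|+|y|)^{\gamma+2p}}{|x|^p|y|^p}\le K(x,y)\le c_2\frac{(|x|+|y|)^{\gamma+2p}}{|x|^p|y|^p},
\end{equation}
with constants $0<c_1\le c_2$ and real exponents such that
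\begin{equation}\label{eq:exp}
\gamma+2p\ge0,\qquad \gamma<1,\qquad \gamma+p<1.
\end{equation}
This is the class of kernels of \cite{FLNV}, where the fraction in \eqref{eq:K} is written as $(|x|+|y|)^\gamma\Phi_p(\frac{|x|}{|x|+|y|})$ with $\Phi_p(\sigma)=\sigma^{-p}(1-\sigma)^{-p}$. We do not assume that $K$ is homogeneous.

A solution is said to \emph{localize} if its mass gathers, for long times, around one ray through the origin. For solvable kernels this can be read from explicit formulas (cf.\ \cite{KBN,L}). For general kernels it was proved by Ferreira, Lukkarinen, Nota and Vel\'azquez \cite{FLNV}, following their work \cite{FLNV2} on stationary solutions with a source. The construction of the solution is only outlined in \cite{FLNV}. Ferreira and Pirnes \cite{FP} later gave a complete existence proof, under an additional integrability condition on the initial data near the origin, and Throm \cite{T} studied uniqueness. Localization for some gelling kernels of product type is proved in \cite{FK,HKS} by methods specific to those kernels.

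The proof in \cite{FLNV} tests the equation, in self-similar and simplicial variables, with $\sum_jx_j^2/|x|$. This shows that a truncated angular variance is integrable in logarithmic time. Uniform continuity in time turns integrability into convergence, and a dichotomy lemma from \cite{FLNV2} produces small sets of directions which carry most of the mass. These sets are then located by means of the conservation laws, and a diagonal argument removes the truncation.

We keep from \cite{FLNV} the idea of using a convex test function of degree one and of bounding its dissipation from below in the region $|x|\approx t^{1/(1-\gamma)}$. A different test function makes the other steps unnecessary. Let $\theta_0$ be the mean composition and let $z(x)=x_j-\theta_{0,j}|x|$ be the excess of the $j$-th monomer type in the cluster $x$. This is the ``excess solute'' of the engineering literature, whose second moment is studied in \cite{MLK}. We use its positive and negative parts instead. By mass conservation they have the same integral $W(t)$. When a cluster with an excess meets a cluster with a deficit, the smaller of the two amounts is cancelled. Hence $W$ decreases, and its dissipation is bounded below by a product of two factors, each comparable to $W$, as in the annihilation reaction $A+B\to\emptyset$. This forces $W(t)\to0$, which is localization in the direction $\theta_0$.

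The existence of the solution and its moment bounds are part of the theorem, and we prove them as well. Here the ideas are known ones. We use truncation and weak compactness, as is customary (cf.\ \cite{FP,N}). The moment bounds are due to Escobedo and Mischler \cite{EM} for $d=1$, and were adapted to $d>1$ and homogeneous kernels in \cite[Section 5]{FLNV}. In particular, the idea of bounding the dissipation of a concave moment from below by the square of a tail comes from \cite[Lemma 3.1]{EM}. We apply it directly to a pure power, in a form which survives the truncation of the kernel. None of the results in the cited papers is used in our proofs.

\subsection{Notations}

The symbol $|\cdot|$ stands for the $\ell^1$-norm, and $a_\pm=\max\{\pm a,0\}$. The space $\Mp$ of nonnegative Radon measures carries the weak-$*$ topology of duality with $C_c(\Rd)$, and $C_0$ is the closure of $C_c$ in the supremum norm. We write $\Lip$ for the Lipschitz functions on $[0,\infty)^d$ which vanish at the origin, so that $C_c^1(\Rd)\subset\Lip$. Integrals without a domain are taken over $\Rd$ in each variable. We set $f(t)=f(\cdot,t)$ and
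\[
\la\varphi,\mu\ra=\int\varphi\,d\mu,\qquad M_k(\mu)=\la|x|^k,\mu\ra,\qquad D\varphi(x,y)=\varphi(x+y)-\varphi(x)-\varphi(y).
\]
For a pair $x,y$ we abbreviate $u=\max\{|x|,|y|\}$ and $v=\min\{|x|,|y|\}$. The typical size at time $t$ is
\[
s=s(t)=t^{\frac1{1-\gamma}},\qquad\text{so that}\quad s^{\gamma-1}=1/t.
\]
Constants $C$ may depend on $d$, the kernel, the initial data, the exponents involved and the constant $C_0$ below. They never depend on time or on the truncation parameter $n$.

\subsection{Main results}

Weak solutions are defined in Section \ref{sec:def}. The first result is \cite[Theorem 1.1]{FLNV}, supplemented by the rate \eqref{eq:rate}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:K}, \eqref{eq:exp} with $\gamma\ge0$ and $\gamma+p\ge0$. Let $f_0\in\Mp$ be such that $M_1(f_0)+M_{1+r}(f_0)<\infty$ for some $r>0$ and $m_0:=M_1(f_0)>0$. Put $\theta_0=m_0^{-1}\int xf_0(dx)$. Then \eqref{eq:coag} has a weak solution $f\in C([0,\infty);\Mp)$ with $f(0)=f_0$ such that $\int xf(dx,t)=m_0\theta_0$ for all $t\ge0$ and
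\begin{equation}\label{eq:mom}
M_k(f(t))\le C_0\,t^{\frac{k-1}{1-\gamma}},\qquad t\ge1,
\end{equation}
for some $k>1$ and $C_0>0$. Moreover, there is $\beta>0$ such that
\begin{equation}\label{eq:rate}
\int\Big|\frac x{|x|}-\theta_0\Big|\,|x|f(dx,t)\le C\big(\log(e+t)\big)^{-\beta},\qquad t\ge0,
\end{equation}
and, with $\delta(t)=(\log(e+t))^{-\beta/2}$,
\begin{equation}\label{eq:loc}
\lim_{t\to\infty}\int_{\{\delta(t)s(t)\le|x|\le s(t)/\delta(t)\}\cap\{|\frac x{|x|}-\theta_0|\le\delta(t)\}}|x|f(dx,t)=m_0.
\end{equation}
\end{theorem}

In the whole range \eqref{eq:exp}, \cite[Theorem 1.3]{FLNV} gives localization for every weak solution which satisfies \eqref{eq:mom} for all $k$ near $1$, but only outside a set of times of vanishing density. It is left open there whether localization can really fail on such a set. Since our functional is monotone, the same proof shows that it cannot.

\begin{theorem}\label{thm:all}
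Assume \eqref{eq:K}, \eqref{eq:exp}. Let $f$ be any weak solution with $m_0=M_1(f(0))>0$, and put $\theta_0=m_0^{-1}\int xf(dx,0)$. Suppose that \eqref{eq:mom} holds for $k=1-b$ and $k=1+b$, for some $b>0$. Then \eqref{eq:rate} and \eqref{eq:loc} hold with $\beta=b/(1+|\gamma|+2b)$.
\end{theorem}

\subsection{Plan of the paper}

Section \ref{sec:def} contains the notion of solution and some pointwise inequalities. The localization argument is in Section \ref{sec:loc}. The solution to which it is applied is constructed in Section \ref{sec:ex}, by means of two estimates for a truncated equation which are proved in Section \ref{sec:mom}. This completes the proof of Theorem \ref{thm:main}. Section \ref{sec:all} is needed only for Theorem \ref{thm:all}.

\section{Definitions and auxiliary results}\label{sec:def}

We use the notion of solution of \cite[Definition 2.1]{FLNV}.

\begin{definition}\label{def:sol}
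Let $f_0\in\Mp$ with $M_1(f_0)<\infty$. A weak solution of \eqref{eq:coag} with initial value $f_0$ is a function $f\in C([0,\infty);\Mp)$ such that $f(0)=f_0$, the vector $\int xf(dx,t)$ does not depend on $t\ge0$,
\begin{equation}\label{eq:int}
\sup_{1/T\le t\le T}\Big[\int_{\{|x|\ge1\}}|x|^{\gamma+p}f(dx,t)+\int_{\{|x|\le1\}}|x|^{1-p}f(dx,t)\Big]<\infty
\end{equation}
for every $T>1$, and
\begin{equation}\label{eq:weak}
\int_0^\infty\Big[\la\partial_t\varphi,f(t)\ra+\frac12\iint K\,D\varphi\,f(dx,t)f(dy,t)\Big]dt=0
\end{equation}
for every $\varphi\in C_c^1(\Rd\times(0,\infty))$.
\end{definition}

For test functions which do not depend on time we will work with the integrated form
\begin{equation}\label{eq:integ}
\la\varphi,f(t_2)\ra-\la\varphi,f(t_1)\ra=\frac12\int_{t_1}^{t_2}\iint K\,D\varphi\,f(dx,t)f(dy,t)\,dt,\qquad 0<t_1<t_2.
\end{equation}

\begin{lemma}\label{lem:elem}
Assume \eqref{eq:K}, \eqref{eq:exp}, and let $\varphi\in\Lip$ have Lipschitz constant $L$. Then
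\begin{gather}
c_1(uv)^{\gamma/2}\le K\le Cu^{\gamma+p}v^{-p},\label{eq:Kuv}\\
|D\varphi|\le2Lv,\label{eq:Dlip}\\
-D|\cdot|^k\ge(1-k)v^k\quad(0<k<1),\qquad 0\le D|\cdot|^k\le4u^{k-1}v\quad(1<k\le2).\label{eq:Dpow}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eq:Kuv}, insert $\sqrt{uv}\le u+v\le2u$ in \eqref{eq:K} and recall that $\gamma+2p\ge0$. For \eqref{eq:Dlip}, we may suppose $v=|y|$; both $|\varphi(x+y)-\varphi(x)|$ and $|\varphi(y)|$ are then at most $Lv$. For \eqref{eq:Dpow}, the mean value theorem bounds $(u+v)^k-u^k$ by $kv^k$ if $k<1$ and by $k(2u)^{k-1}v$ if $k>1$. In the latter case also $(u+v)^k\ge u^k+v^k$.
\end{proof}

\section{Proof of the localization result (Theorem \ref{thm:main})}\label{sec:loc}

Let $f$ be a weak solution with mass vector $m_0\theta_0$, where $m_0>0$ and $|\theta_0|=1$. For $j\in\{1,\dots,d\}$ define
\[
z(x)=x_j-\theta_{0,j}|x|.
\]
This function is additive, $|z(x)|\le|x|$, and $\la z,f(t)\ra=0$ by mass conservation. Therefore
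\begin{equation}\label{eq:W}
W(t)=W_j(t):=\la z_+,f(t)\ra=\la z_-,f(t)\ra\le m_0.
\end{equation}
Distinguishing the signs of $z(x)$ and $z(y)$, we find
\[
-Dz_+(x,y)=\min\{z_+(x),z_-(y)\}+\min\{z_-(x),z_+(y)\}.
\]
Thus, if \eqref{eq:integ} holds for $\varphi=z_+$, the symmetry of $K$ gives, for $0<t_1<t_2$,
\begin{equation}\label{eq:diss}
W(t_2)+\int_{t_1}^{t_2}\iint K(x,y)\min\{z_+(x),z_-(y)\}f(dx,t)f(dy,t)\,dt\le W(t_1),
\end{equation}
even with equality. The next proposition is the core of the paper.

\begin{proposition}\label{prop:core}
Assume \eqref{eq:K}, \eqref{eq:exp}. Suppose that $f$ satisfies \eqref{eq:diss} for every $j$, and \eqref{eq:mom} for $k=1\pm b$ with some $b>0$. Then \eqref{eq:rate} and \eqref{eq:loc} hold with $\beta=b/(1+|\gamma|+2b)$.
\end{proposition}

\begin{proof}
We may take $C_0\ge m_0$. For $0<\varepsilon\le1$ and $t\ge1$ let $S_t=\{\varepsilon s\le|x|\le s/\varepsilon\}$. By \eqref{eq:mom},
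\begin{equation}\label{eq:tail}
\int_{\Rd\setminus S_t}|x|f(dx,t)\le\varepsilon^b\big(s^bM_{1-b}(f(t))+s^{-b}M_{1+b}(f(t))\big)\le2C_0\varepsilon^b.
\end{equation}
Fix $T>1$ with $W(T)>0$ and choose $\varepsilon$ so that $2C_0\varepsilon^b=W(T)/2$. By \eqref{eq:diss}, $W$ is nonincreasing. Hence \eqref{eq:W}, \eqref{eq:tail} and $z_\pm\le|x|$ give, for both signs,
\[
\int_{S_t}z_\pm(x)f(dx,t)\ge W(t)-\frac{W(T)}2\ge\frac{W(T)}2,\qquad1\le t\le T.
\]
For $x,y\in S_t$ we have $K\ge c_1\varepsilon^{|\gamma|}s^\gamma$ by \eqref{eq:Kuv}, while $z_+(x)$ and $z_-(y)$ are at most $s/\varepsilon$. Since $s^{\gamma-1}=1/t$, it follows that
\[
K(x,y)\min\{z_+(x),z_-(y)\}\ge\frac{c_1\varepsilon^{1+|\gamma|}}t\,z_+(x)\,z_-(y).
\]
Restricting the inner integral in \eqref{eq:diss} to $S_t\times S_t$, with $t_1=1$ and $t_2=T$, we obtain
\[
m_0\ge c_1\varepsilon^{1+|\gamma|}\,\frac{W(T)^2}4\,\log T=\frac1C\,W(T)^{1/\beta}\log T.
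\]
Together with $W\le m_0$, this shows that $W(t)\le C(\log(e+t))^{-\beta}$ for all $t\ge0$. The left-hand side of \eqref{eq:rate} equals $2\sum_jW_j(t)$, so \eqref{eq:rate} is proved.

By \eqref{eq:rate} and Markov's inequality, the set $\{|x/|x|-\theta_0|>\delta(t)\}$ carries mass at most $C\delta(t)$. By \eqref{eq:tail} with $\varepsilon=\delta(t)$, the mass outside $\{\delta(t)s\le|x|\le s/\delta(t)\}$ is at most $2C_0\delta(t)^b$. Both bounds tend to zero, which is \eqref{eq:loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:ex} below provides a weak solution which satisfies \eqref{eq:mom} for $k=1\pm b$, and \eqref{eq:integ} for every $\varphi\in\Lip$. As $z_+\in\Lip$, it satisfies \eqref{eq:diss}, and Proposition \ref{prop:core} applies.
\end{proof}

\section{Global existence for the multicomponent problem}\label{sec:ex}

In this Section and the next, $K$ and $f_0$ are as in Theorem \ref{thm:main}. We fix
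\[
0<b<\min\{r,\,1-\gamma,\,1-\gamma-p\}.
\]
Then $1-b$ and $\gamma+b$ lie in $(\gamma,1)$, and $M_{1+b}(f_0)<\infty$. Since $v\le u$ and $\gamma+p<1-b$, \eqref{eq:Kuv} gives
\begin{equation}\label{eq:Kb}
Kv\le Cu^{\gamma+p}v^{1-p}\le Cu^{1-b}v^{\gamma+b}.
\end{equation}

\begin{theorem}\label{thm:ex}
There is a weak solution with initial value $f_0$ which satisfies \eqref{eq:mom} for $k=1\pm b$, and \eqref{eq:integ} for every $\varphi\in\Lip$.
\end{theorem}

We first solve a truncated problem. Let $K_n=\min\{K,n\}$, and let $X$ be the Banach space of signed measures on $\Rd$ with finite norm $\|\mu\|=\la1+|x|^2,|\mu|\ra$. Consider
\begin{equation}\label{eq:trunc}
\partial_tf_n=Q_n(f_n),\quad f_n(0)=\mathbf 1_{\{1/n\le|x|\le n\}}f_0,\qquad
\la\varphi,Q_n(\mu)\ra:=\frac12\iint K_nD\varphi\,\mu(dx)\mu(dy).
\end{equation}
The map $Q_n:X\to X$ is bounded and quadratic, hence Lipschitz on balls. Moreover $Q_n(\mu)+nR\mu\ge0$ if $\mu\ge0$ and $\|\mu\|\le R$. With $R=\|f_n(0)\|+1$, Picard iteration for
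\[
f_n(t)=e^{-nRt}f_n(0)+\int_0^te^{-nR(t-\tau)}\big[Q_n(f_n(\tau))+nRf_n(\tau)\big]d\tau
\]
therefore gives a nonnegative solution of \eqref{eq:trunc}, of class $C^1$ in $X$, for a time depending only on $n$ and $R$. It may be tested with any continuous $\varphi$ such that $|\varphi|\le C(1+|x|^2)$. The choices $\varphi=1$, $x_j$, $|x|^2$ show that $M_0(f_n)$ is nonincreasing, that $\int xf_n(dx,t)$ is constant, so that $M_1(f_n)\le m_0$, and that $\frac d{dt}M_2(f_n)\le nm_0^2$. Thus $\|f_n(t)\|$ cannot blow up, and $f_n$ is global.

The following bounds are proved in Section \ref{sec:mom}.

\begin{proposition}\label{prop:mom}
Let $T>0$ and $n\ge c_1s(T)^\gamma$. The following hold with constants independent of $n$ and $T$.
\begin{itemize}
\item[(i)] If $\gamma<k<1$, then $M_k(f_n(t))\le C_k\,s(t)^{k-1}$ for $0<t\le T$.
\item[(ii)] If $\varphi(x)=|x|^{1+b}$ or $\varphi\in C_c^1(\Rd)$, then
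\[
|\la\varphi,f_n(t_2)-f_n(t_1)\ra|\le C_\varphi\big(s(t_2)^b-s(t_1)^b\big),\qquad0\le t_1\le t_2\le T.
\]
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Take a countable subset of $C_c^1(\Rd)$ which is dense in $C_c(\Rd)$ for the norm $\sup|\varphi(x)|/|x|$. For $\varphi$ in this set, (ii) allows us to apply the Arzel\`a--Ascoli theorem to $\la\varphi,f_n(\cdot)\ra$ on every $[0,T]$. Since $M_1(f_n)\le m_0$, a diagonal subsequence satisfies $f_n(t)\to f(t)$ weakly-$*$ for all $t\ge0$, with $f\in C([0,\infty);\Mp)$ and $f(0)=f_0$. The bounds
\begin{equation}\label{eq:limmom}
M_k\le C_k\,s(t)^{k-1}\quad(\gamma<k<1),\qquad M_{1+b}\le M_{1+b}(f_0)+Cs(t)^b,
\end{equation}
given by (i) and (ii) for $t>0$, pass from $f_n(t)$ to $f(t)$ by lower semicontinuity. They imply \eqref{eq:mom} for $k=1\pm b$. They also imply \eqref{eq:int}, because $\gamma+p<1+b$ and $1-p>\gamma+b$.

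It remains to pass to the limit in the equation. Fix $\ell$ with $\gamma<\ell<\min\{1-b,\gamma+b\}$ and let $w(x)=|x|^\ell+|x|^{1+b}$. Then $|x|^a/w\in C_0(\Rd)$ for $a=1$, $1-b$, $\gamma+b$. For $t>0$ the measures $wf_n(t)$ are bounded by \eqref{eq:limmom}. Hence they converge to $wf(t)$ against $C_0(\Rd)$, and their tensor squares converge against $C_0(\Rd\times\Rd)$.

Let $\varphi\in\Lip$. Then $\varphi/w\in C_0(\Rd)$ and, by \eqref{eq:Dlip} and \eqref{eq:Kb},
\[
g(x,y):=\frac{K(x,y)D\varphi(x,y)}{w(x)w(y)}\in C_0(\Rd\times\Rd).
\]
Also $gK_n/K\to g$ uniformly, since $0\le K_n\le K$ and $K_n=K$ on any given compact set for large $n$. Consequently, for every $t>0$,
\begin{gather*}
\la\varphi,f_n(t)\ra\to\la\varphi,f(t)\ra,\\
\iint K_nD\varphi\,f_n(dx,t)f_n(dy,t)\to\iint K\,D\varphi\,f(dx,t)f(dy,t).
\end{gather*}
For $t$ in a compact subset of $(0,\infty)$ and large $n$, both sequences are bounded by a fixed multiple of the Lipschitz constant of $\varphi$. Now $f_n$ satisfies \eqref{eq:weak} and \eqref{eq:integ} with the kernel $K_n$, so dominated convergence in $t$ gives these identities for $f$. Finally, the first limit with $\varphi=x_j$ gives $\int xf(dx,t)=\lim_n\int xf_n(dx,0)=\int xf_0(dx)$.
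\end{proof}

\begin{remark}
If $f_0$ is carried by the lattice $\mathbb N_0^d\setminus\{0\}$, so are the Picard iterates, the measures $f_n(t)$ and their limit $f(t)$. Theorem \ref{thm:main} thus covers the discrete coagulation equation as well (cf.\ \cite[Theorem 1.4]{FLNV}).
\end{remark}

\section{Moment estimates}\label{sec:mom}

The truncation leaves the bound $K\ge c_1R^\gamma$ on $\{|x|,|y|>R\}$ intact for all $R\le s(T)$, and no other lower bound is needed.

\begin{proof}[Proof of Proposition \ref{prop:mom}]
(i) Let $0<t\le T$, and write $M(t)=M_k(f_n(t))$ and $N(R)=f_n(\{|x|>R\},t)$. If $R\le s$ and $|x|,|y|>R$, then $K_n\ge c_1R^\gamma$, by \eqref{eq:Kuv}, $\gamma\ge0$ and the assumption on $n$. Test \eqref{eq:trunc} with $|x|^k$ and keep only these pairs, as \eqref{eq:Dpow} allows:
\[
-M'(t)\ge\tfrac12(1-k)c_1R^{\gamma+k}N(R)^2,\qquad0<R\le s.
\]
For $R>s$ we use $N(R)\le m_0/R$ instead. Since $\gamma<k<1$,
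\[
M=k\int_0^\infty R^{k-1}N(R)\,dR\le Cs^{\frac{k-\gamma}2}(-M')^{1/2}+Cs^{k-1}.
\]
Put $Y=s^{1-k}M$. Then $-s^{2-k-\gamma}M'=-ts^{1-k}M'=\frac{1-k}{1-\gamma}Y-tY'\le Y-tY'$. Multiplying the last display by $s^{1-k}$ and squaring, we get
\[
Y^2\le C(1+Y-tY').
\]
The function $Y\ge0$ is continuous on $[0,T]$, and $Y(0)=0$ because $M(0)<\infty$. It therefore attains its maximum at a point of $(0,T]$, and there $Y'\ge0$. At that point $Y^2\le C(1+Y)$. Hence $Y\le C$ on $[0,T]$, which is (i).

(ii) In both cases $|D\varphi|\le C_\varphi u^bv$. For $|x|^{1+b}$ this is \eqref{eq:Dpow}. For $\varphi\in C_c^1(\Rd)$ it follows from \eqref{eq:Dlip}, since $D\varphi=0$ when $u$ is small. By \eqref{eq:Kb} we obtain $K_n|D\varphi|\le C_\varphi uv^{\gamma+b}$, and (i) gives
\[
\Big|\frac d{dt}\la\varphi,f_n(t)\ra\Big|\le C_\varphi\,m_0\,M_{\gamma+b}(f_n(t))\le C_\varphi\,s^{\gamma+b-1}=C_\varphi\,\frac{1-\gamma}b\,\frac d{dt}s^b.
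\]
Integration over $(t_1,t_2)$ proves (ii).
\end{proof}

\section{Localization for arbitrary weak solutions (Theorem \ref{thm:all})}\label{sec:all}

For a general weak solution it is not known in advance that $z_+$ is an admissible test function, because of collisions between two small clusters. We replace it by a subadditive function which is linear near the origin.

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Proposition \ref{prop:core}, it suffices to prove \eqref{eq:diss}.

We first claim that \eqref{eq:integ} holds for every $\varphi\in\Lip$ which vanishes on a set $\{|x|\le\eta\}$, $\eta>0$. Let $L$ be its Lipschitz constant. By \eqref{eq:Kuv} and \eqref{eq:Dlip},
\begin{equation}\label{eq:dom}
K|D\varphi|\le CL\,u^{\gamma+p}v^{1-p}\mathbf 1_{\{u>\eta/2\}}\le C_\eta L\,u\,\big(v^{1-p}\mathbf 1_{\{v\le1\}}+v\big).
\end{equation}
Here we have bounded $u^{\gamma+p-1}$ by $(\eta/2)^{\gamma+p-1}$ if $v\le1$, and by $v^{\gamma+p-1}$ if $v>1$, in which case $v^\gamma\le v$. By \eqref{eq:int} and mass conservation, the integral of the right-hand side against $f(t)\otimes f(t)$ is locally bounded for $t>0$. If $\varphi\in C_c^1(\Rd)$, the claim thus follows from \eqref{eq:weak} with test functions $\chi(t)\varphi(x)$ and the continuity of $f$. A general $\varphi$ is, by a cutoff at large sizes and mollification, a pointwise limit of functions in $C_c^1(\Rd)$ which vanish on $\{|x|\le\eta/2\}$ and have a common Lipschitz constant. The claim follows by dominated convergence, using \eqref{eq:dom} and the finiteness of the mass.

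Now let
\[
\varphi_\eta(x)=\max\big\{z(x),\,\min\{|x|,\eta\}\big\}.
\]
This function is a maximum of subadditive functions, so $D\varphi_\eta\le0$. It equals $|x|$ for $|x|\le\eta$, so the claim applies to $\varphi_\eta-|x|$. Since $D|\cdot|=0$ and mass is conserved, \eqref{eq:integ} holds for $\varphi_\eta$ itself. As $\eta\to0$ we have $\varphi_\eta\to z_+$ pointwise, with $0\le\varphi_\eta\le|x|$. Dominated convergence on the left of \eqref{eq:integ} and Fatou's lemma for $-KD\varphi_\eta\ge0$ yield \eqref{eq:diss}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{EM} M. Escobedo, S. Mischler, Dust and self-similarity for the Smoluchowski coagulation equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{23}(3) (2006) 331--362.

\bibitem{FLNV2} M.A. Ferreira, J. Lukkarinen, A. Nota, J.J.L. Vel\'azquez, Localization in stationary non-equilibrium solutions for multicomponent coagulation systems. \emph{Comm. Math. Phys.} \textbf{388}(1) (2021) 479--506.

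\bibitem{FLNV} M.A. Ferreira, J. Lukkarinen, A. Nota, J.J.L. Vel\'azquez, Asymptotic localization in multicomponent mass conserving coagulation equations. \emph{Pure Appl. Anal.} \textbf{6}(3) (2024) 731--764. Statements are numbered as in arXiv:2203.08076.

\bibitem{FP} M.A. Ferreira, S. Pirnes, Global existence of measure-valued solutions to the multicomponent Smoluchowski coagulation equation. arXiv:2504.10306 (2025).

\bibitem{FK} E. Franco, B. Kepka, Long-time behaviour of rouleau formation models. arXiv:2603.28194 (2026).

\bibitem{HKS} J. Hoogendijk, I. Kryven, C. Schenone, Gelation and localization in multicomponent coagulation with multiplicative kernel through branching processes. arXiv:2401.12844 (2024).

\bibitem{KBN} P.L. Krapivsky, E. Ben-Naim, Aggregation with multiple conservation laws. \emph{Phys. Rev. E} \textbf{53}(1) (1996) 291--298.

\bibitem{L} A.A. Lushnikov, Evolution of coagulating systems. III. Coagulating mixtures. \emph{J. Colloid Interface Sci.} \textbf{54}(1) (1976) 94--101.

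\bibitem{MLK} T. Matsoukas, K. Lee, T. Kim, Mixing of components in two-component aggregation. \emph{AIChE J.} \textbf{52} (2006) 3088--3099.

\bibitem{N} J.R. Norris, Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent. \emph{Ann. Appl. Probab.} \textbf{9}(1) (1999) 78--109.

\bibitem{T} S. Throm, Uniqueness of measure solutions for multi-component coagulation equations. arXiv:2303.00775 (2023).

\end{thebibliography}

\end{document}
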